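\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\pr{\mathsf P}
\def\ep{\mathsf E}
\def\R{\mathbb R}
\def\tO{\widetilde O}
\def\He{\mathrm{He}}
\def\cH{\mathcal H}
\def\cS{\mathcal S}

\begin{document}
\title{\bf Sharp Gaussian Approximation of Randomly Reinforced Urns with a Prescribed Look-ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang approximated the composition of a two-color randomly reinforced urn by a Brownian tail integral, in such a way that the first $n$ draws are independent of the Brownian increments after a stopping time $T_n$. His error is $o(n^{1/p-1}\sqrt{\log n})$ under $p$-th moments, $2<p<4$. We determine which errors are compatible with which stopping times. For regularly varying $w_n$ and $\ell_n\ge w_n^2$ of polynomial growth, the error $o(w_n/n)$ can be attained with $T_n=n+o(\ell_n)$ if and only if $\sum_n\{\pr(U>w_n)+w_n^{-6}\ell_n^{-2}\}<\infty$, where $U$ is the larger reinforcement. In particular, the optimal error $o(n^{1/p-1})$ holds for every $p>2$. We also treat any number of colors and unequal means.
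\end{abstract}

\section{Introduction}

The randomly reinforced urn (RRU) of Muliere, Paganoni and Secchi (2006) is a P\'olya urn in which the amount added after each draw is random. It is used in response-adaptive clinical trials and in models of learning. Its normalized composition has a random limit, and its colors may grow at different speeds.

The model with $d\ge2$ colors starts from $Y_0\in(0,\infty)^d$. At stage $n$, color $k$ is drawn with conditional probability $Y_{n-1,k}/|Y_{n-1}|$, where $|Y_n|=\sum_kY_{n,k}$. If $X_{n,k}$ is the indicator of this draw, then
$$Y_{n,k}=Y_{n-1,k}+X_{n,k}U_{n,k}.$$
The nonnegative vectors $U_n=(U_{n,1},\dots,U_{n,d})$ are identically distributed, and $U_n$ is independent of $X_n$ and of the past. We assume throughout that $m_k=\ep U_{1,k}>0$ and $\sigma_k^2=\ep(U_{1,k}/m_k)^2<\infty$.

Growth rates were found by May and Flournoy (2009) and Zhang, Hu, Cheung and Chan (2008). Central limit theorems are due to Crimaldi (2009), Aletti, May and Secchi (2009) and, for several colors, Berti, Crimaldi, Pratelli and Rigo (2011). The closest work is Zhang (2014), which contains the best published strong approximation of a general RRU that we know of. For two colors with equal means and finite $p$-th moments, $2<p<4$, his Theorem 2.2 approximates the urn proportion with error $o(n^{1/p-1}\sqrt{\log n})$. The theorem also shows that the first $n$ draws use the Brownian path only $o(n^{2/p})$ beyond the time corresponding to $n$. This second property is what yields his conditional limit theorems. The proof is by Skorokhod embedding, and the multi-color case is left open. For the classical P\'olya urn, Borovkov (2019) obtained logarithmic errors by conditioning on the limit and using exchangeability, which a general RRU lacks.

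We find the exact relation between the error and the length of Brownian future that the urn may use. This removes the logarithm, gives the rate of Koml\'os, Major and Tusn\'ady (1976) for all $p>2$, and covers any number of colors.

Several earlier ideas enter the proofs. The reduction to a martingale by taking logarithms follows Zhang (2014). Building a coupling from prescribed conditional laws is the intertwining method of Rogers and Pitman (1981) and Diaconis and Fill (1990). Bartl, Beiglb\"ock, Pammer, Schrott and Zhang (2025) used Koml\'os--Major--Tusn\'ady couplings on short blocks to limit anticipation for random walks. We use such blocks too, and the main work is to keep their errors from accumulating.

Sections 2 and 3 state the results for equal and unequal means. Section 4 discusses what remains open, and the Appendix contains the proofs.

Let $\mathcal F_n=\sigma(X_l,U_l:l\le n)$. We say that a standard Brownian motion $B$, on an extension of the probability space, has \emph{look-ahead $O(h_n)$} if it is a Brownian motion in a filtration $(\mathscr G_t)$ with stopping times $T_n$ such that
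\begin{equation}\label{look}
\mathcal F_n\subset\mathscr G_{T_n},\qquad T_n=n+O(h_n)\quad a.s.
\end{equation}
Look-ahead $o(h_n)$ is defined likewise. The functions $w$ and $\ell$ are always positive, nondecreasing and regularly varying, with respective indices $\alpha$ and $\alpha'$, and
$$0<\alpha<1/2,\qquad \alpha'<1,\qquad \ell\ge w^2 .$$
We write $w_n=w(n)$ and $\ell_n=\ell(n)$. The symbol $\tO(a_n)$ means $O(a_nn^\epsilon)$ a.s.\ for every $\epsilon>0$, and $a_n\approx b_n$ means that $a_n/b_n$ stays bounded away from $0$ and $\infty$. Integrals of smooth random functions against $dB$ are defined by integration by parts. The letter $N$ runs through the powers of two, and $(N,2N]$ is called a \emph{range}.

\section{Equal reinforcement means}

Let $d=2$ and $m_1=m_2$. Then $Z_n=Y_{n,1}/|Y_n|$ converges a.s.\ to some $Z_\infty\in(0,1)$ (Zhang, 2014, Theorem 2.1). Put
$$H=\frac{\sigma_1^2}{Z_\infty}+\frac{\sigma_2^2}{1-Z_\infty},\qquad \widetilde\sigma=Z_\infty(1-Z_\infty)\sqrt H,\qquad
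\mathcal R_n=Z_\infty-Z_n-\widetilde\sigma\int_n^\infty\frac{dB(y)}y .$$

\begin{thm}\label{th1}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] The sequences $w_n$ and $\ell_n$ satisfy
\begin{equation}\label{test}
\sum_n\Big\{\pr\big(\max_kU_{1,k}>w_n\big)+\frac1{w_n^6\,\ell_n^2}\Big\}<\infty .
\end{equation}
\item[\rm(ii)] For some Brownian motion with look-ahead $o(\ell_n)$ and nonrandom $T_n$, we have $\mathcal R_n=o(w_n/n)$ a.s.
\item[\rm(iii)] For some Brownian motion with look-ahead $O(\ell_n)$, we have $\mathcal R_n=O(w_n/n)$ with positive probability.
\end{itemize}
\end{thm}

\begin{rem}\rm
By (\ref{look}), $B(T_n+\cdot)-B(T_n)$ is a Brownian motion independent of $\mathscr G_{T_n}\supset\mathcal F_n$. So (\ref{look}) expresses Properties (a)--(c) of Zhang's theorem, in the form that Skorokhod embedding provides. We use the clock $n$ rather than his clock $nH$, because the first $n$ draws determine $nH$ only to order $\sqrt n$. Corollary \ref{c2} returns to his clock.
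\end{rem}

\begin{cor}\label{c1}
Let $p>2$ and $\ep U_{1,k}^p<\infty$, $k=1,2$. Then $\mathcal R_n=o(n^{1/p-1})$ a.s.\ can be achieved with look-ahead
$$o(n^{2/p})\ \text{ if }p<10,\qquad o\big(n^{1/2-3/p}(\log n)^\gamma\big)\ \text{ if }p\ge10\text{ and }\gamma>1/2 .$$
The moment condition is necessary. If $p\ge10$ and the look-ahead is $O(n^{1/2-3/p}\sqrt{\log n})$, then $\limsup n^{1-1/p}|\mathcal R_n|=\infty$ a.s., whatever the reinforcement laws are.
\end{cor}

{\it Proof.} Take $w_n=n^{1/p}$ in Theorem \ref{th1}. $\Box$

\begin{cor}\label{c2}
Let $2<p<4$ and $\ep U_{1,k}^p<\infty$, $k=1,2$. There are a Brownian motion $\widehat B$ in a filtration $(\widehat{\mathscr G}_t)$ and stopping times $\widehat T_n=nH+o(n^{2/p})$ such that $\mathcal F_n\subset\widehat{\mathscr G}_{\widehat T_n}$ and
$$Z_\infty-Z_n=Z_\infty(1-Z_\infty)H\int_{nH}^\infty\frac{d\widehat B(y)}y+o(n^{1/p-1})\quad a.s.$$
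\end{cor}

{\it Proof.} Take $B$ and nonrandom $T_n$ from Corollary \ref{c1}. For large $N$ we have $T_{N/2}\le N$. For such $N$ and $t\in(N,2N]$, let $H_t$ be $H$ with $Z_{N/2}$ in place of $Z_\infty$. For earlier $t$ put $H_t=1$. Then $H_t$ is predictable and $H_t=H+\tO(t^{-1/2})$. With $A(t)=\int_0^tH_sds$, the formula $\widehat B(A(t))=\int_0^t\sqrt{H_s}\,dB(s)$ defines a Brownian motion in the time-changed filtration. We have $A(t)=tH+\tO(t^{1/2})$ and $\widehat B(A(t))=\sqrt HB(t)+\tO(1)$. The Brownian modulus of continuity then gives $\widehat B(tH)=\sqrt HB(t)+\tO(t^{1/4})$. Integrate by parts and put $\widehat T_n=A(T_n)$. $\Box$

\section{Unequal reinforcement means and several colors}

Let $d\ge2$ and $m_1\le\dots\le m_d$, with ties allowed. Put $\rho_k=m_k/m_d$, $\rho=\rho_1$ and $\psi_{n,k}=Y_{n,k}/Y_{n,d}^{\rho_k}$. By Theorems 2.1 and 4.1 of Zhang, Hu, Cheung and Chan (2008), almost surely
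\begin{equation}\label{growth}
\psi_{n,k}\to\psi_{\infty,k}\in(0,\infty),\qquad Y_{n,k}\approx\sum_{l\le n}X_{l,k}\approx n^{\rho_k}.
\end{equation}
For a positive vector $\psi$ with $\psi_d=1$, define $y_k=y_k(t;\psi)>0$ and $v_k(t;\psi)$ by
$$y_k=\psi_k\,y_d^{\rho_k},\qquad \sum_k\frac{y_k}{m_k}=t,\qquad v_k(t;\psi)=\frac{\sigma_k}{\sqrt{y_k(y_1+\dots+y_d)}} .$$
Given a $d$-dimensional Brownian motion $B$, let $G_k(t)=\int_t^\infty v_k(s;\psi_\infty)\,dB_k(s)$ and
$$\mathcal R_n=\max_{k<d}\big|\psi_{\infty,k}-\psi_{n,k}-m_k\psi_{\infty,k}\big(G_k(n)-G_d(n)\big)\big| .$$

\begin{thm}\label{th2}
Assume that $\sum_n\pr(U_{1,k}>w_n)<\infty$ for each color, if any, with $m_k>m_1$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Condition (\ref{test}) holds.
\item[\rm(ii)] For some $B$ with look-ahead $o(n^{1-\rho}\ell(n^\rho))$ and nonrandom $T_n$, we have $\mathcal R_n=o(n^{-\rho}w(n^\rho))$ a.s.
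\item[\rm(iii)] For some $B$ with look-ahead $O(n^{1-\rho}\ell(n^\rho))$, we have $\mathcal R_n=O(n^{-\rho}w(n^\rho))$ with positive probability.
\end{itemize}
\end{thm}

\begin{rem}\rm
For any $p>2$, finite $p$-th moments therefore give the error $o(n^{-\rho(1+\delta)/2})$ with $\delta=1-2/p$. Theorem 3.2 of Zhang (2014) treats two colors and requires $\delta<\min\{(1-\rho)/\rho,\,1/2-1/p\}$. His Gaussian process corresponds to the leading term of $G_1$. We keep $G_d$ and the exact functions $v_k$, and the restriction involving $\rho$ disappears.
\end{rem}

\section{Concluding remarks}

The second term of (\ref{test}) has the following informal explanation. Let $S$ be the standardized martingale that drives the urn, and cut time into blocks of length $\ell=W^2$. While the approximation holds, the conditional law of $(B(n+\ell)-S_n)/W$ given the urn's past stays within $w/W$ of the normal law. The skewness of $S$ forces the second moment of this law to fluctuate by $1/W$ per block. Confining it needs a drift $1/(Ww)$, which forces fluctuations of that size on the first moment. Confining the first moment needs a drift $1/(Ww^3)$, which in turn forces fluctuations of that size on the conditional probability of success. This probability is a bounded supermartingale, so the squares of its steps are summable. They amount to $w^{-6}\ell^{-2}$ per draw.

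We have not treated $\alpha\in\{0,1/2\}$, nor the construction of couplings with look-ahead much shorter than $w_n^2$. Theorem \ref{th2} measures the error on the scale of the rarest color. It does not decide whether the same coupling can approximate ratios of faster colors more precisely.

\appendix
\section{Proofs of the main results}

In the first two subsections $(\cH_i)$ is generated by a sequence of random elements of Polish spaces, and $\ep_i=\ep[\,\cdot\,|\cH_i]$. The $\xi_i$ are martingale differences in $\R^d$, $d\ge1$, with identity conditional covariance, and $S_i=\xi_1+\dots+\xi_i$. Look-ahead refers to $(\cH_i)$. Let $\mu_i$ be the conditional law of $\xi_i$ given $\cH_{i-1}$, $\mathcal W_2$ the quadratic Wasserstein distance, $\varphi$ the standard normal density, and $\chi_q(x)=\min(|x|^2,|x|^q)$. The couplings chosen below can all be taken optimal for a continuous cost, and hence measurable in their marginals (Villani, 2009, Corollary 5.22).

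\subsection{Construction of the coupling}

\begin{thm}\label{upper}
Let $U\ge1$ be a random variable with $\sum_n\{\pr(U>w_n)+w_n^{-6}\ell_n^{-2}\}<\infty$. Suppose that
\begin{itemize}
\item[\rm(D)] for each $q\ge2$, a.s., $\ep_{i-1}\chi_q(\xi_i/x)=O(\ep\chi_q(U/x))$ uniformly in $i$ and $x\ge1$;
\item[\rm(S)] $\mathcal W_2^2(\mu_i,\mu_j)=\tO(N^{-1/2}+|i-j|/N)$ uniformly in $i,j\in(N,2N]$.
\end{itemize}
Then $S_i-B(i)=o(w_i)$ a.s.\ for some $B$ with look-ahead $o(\ell_i)$ and nonrandom $T_i$.
\end{thm}

{\it Proof. Step 1: parameters and truncation.}
Replacing $\ell_n$ by $\min\{\ell_n,\max(\sqrt n,w_n^2)\}$ keeps the series convergent. So we may assume that, for some $\epsilon>0$ and all large $N$,
\begin{equation}\label{short}
\ell_N(N^{-1/2}+\ell_N/N)\le w_N^2N^{-2\epsilon}.
\end{equation}
Fix $q>\max(1/\alpha,4/\epsilon)$. Since $2<1/\alpha<q$, Karamata's theorem gives $\sum_n\chi_q(x/w_n)\le C(1+\#\{n:w_n<x\})$. Hence $\sum_NN\ep\chi_q(U/w_N)<\infty$.

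Put $p=3$ if $\alpha<1/3$. Otherwise take $p\in(2,1/\alpha)$ so close to $1/\alpha$ that $1+\alpha(14-8p)<0$. In both cases $\ep U^p<\infty$ and $\sum_NNw_N^{18-8p}\ell_N^{-2}<\infty$.

Let $c_N\to0$ with $c_N\ge1/\log N$. In the range $(N,2N]$, let $W^2$ be the largest power of two not exceeding $c_N\ell_N$, and put
$$w=c_Nw_N,\quad \delta=\frac wW,\quad \lambda=\frac{w^{2-p}}{c_N},\quad \kappa=\ep\chi_q(U/w),\quad \vartheta=\frac1N+\frac{N\delta^2\lambda^8}{W^2}.$$
If $c_N\to0$ slowly enough, then for some $\epsilon'>0$ and large $N$,
\begin{equation}\label{par}
\sum_N(N\kappa+\vartheta)<\infty,\qquad \delta\to0,\qquad 1/W\le\lambda\le N^{-\epsilon'}.
\end{equation}
Only large $N$ are considered from now on.

Replace $\xi_i$ by $\xi_i1\{|\xi_i|\le w/5\}$, conditionally centered and multiplied by the inverse square root of its conditional covariance. If that covariance is not at least $I/4$, or the conditional third absolute moment of the result exceeds $\lambda w$, use a vector of independent random signs instead, and add it to $\cH_i$. By (D) the covariance is $I+O(w^2\kappa)$ and the third moment is $O(w^{3-p})$, so the signs are used finitely often. The change in $\xi_i$ is a martingale difference with conditional variance $O(w^2\kappa)$. By (\ref{par}) and Kronecker's lemma, $S_i$ changes by $o(w_i)$. We may thus assume that
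\begin{equation}\label{bdd}
|\xi_i|\le w,\qquad \ep_{i-1}|\xi_i|^3\le\lambda w ,
\end{equation}
that $\ep_{i-1}|\xi_i|^q=O(w^q\kappa)$ a.s., and that (S) holds with the additional term $O(w^2\kappa)$.

\medskip
{\it Step 2: approximation within a block.}
Divide each range into blocks $(t,t']$, $t'=t+W^2$, and put $\Xi_t=(S_{t'}-S_t)/W$. We claim that to each block one can attach a Brownian motion $\beta$ on $[0,1]$, independent of $\cH_t$, so that $\Delta_t=\max_{i\le W^2}|S_{t+i}-S_t-W\beta(i/W^2)|$ satisfies
\begin{equation}\label{local}
\sum_t\ep_t\min(1,\Delta_t/w)^q<\infty\quad a.s.
\end{equation}
Here $\sum_t$ runs over the blocks of all ranges.

At each step of the block, couple $\xi_i$ optimally for $\mathcal W_2$, given the past, with a vector $\bar\xi_i$ of law $\mu_{t+1}$. Given $\cH_t$, the $\bar\xi_i$ are i.i.d. We use the following theorem of Sakhanenko (1985) for $d=1$ and G\"otze and Zaitsev (2010) in general: $n$ centered i.i.d.\ vectors $\bar\xi_i$ with identity covariance can be coupled with standard normal vectors so that the maximal difference of partial sums has $q$-th moment at most $C_{q,d}\,n\,\ep|\bar\xi_1|^q$. This provides $\beta$, and contributes $O(W^2\kappa)$ per block to (\ref{local}).

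It remains to consider the martingale $M$ with differences $(\xi_i-\bar\xi_i)/w$ on the block. By (S) and (\ref{short}), $\langle M\rangle=O(W^2\kappa+N^{-\epsilon})$. Theorem 21.1 of Burkholder (1973) gives
$$\ep\chi_q(\max|M|)\le C\,\ep\Big[\chi_q(\langle M\rangle^{1/2})+\sum_i\ep_{i-1}\chi_q(M_i-M_{i-1})\Big].$$
The bracket is a.s.\ $O(W^2\kappa+N^{-2})$, which is summable over blocks. Its running total is predictable. Stopping before this total exceeds a given level shows that $\sum_t\chi_q(\max|M|)<\infty$ a.s. A series of adapted $[0,1]$-valued variables converges a.s.\ together with the series of their conditional means, so (\ref{local}) follows.

\medskip
{\it Step 3: the conditional laws.}
The next lemma, proved after the theorem, supplies the intended conditional density of $(B(t')-S_t)/W$ given $\cH_t$. Here $B$ and $S$ are counted from the start of the range.

\begin{lem}\label{filter}
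Assume (\ref{par}) and (\ref{bdd}). For each large $N$ there are a martingale $L_i\in[1/3,2]$ and adapted functions $F_i\ge0$ on $\R^d$, $N\le i\le2N$, with $F_N=\varphi$, $\int F_i=L_i$ and $\ep(L_{2N}-1)^2\le C\vartheta$, such that $\sum_te_t^0<\infty$ a.s., where
$$e_t^0=\big\|\ep_tF_{t'}(\cdot-\Xi_t)-\varphi*F_t\big\|_{L^1}+\sum_{i\in\{t,t'\}}\ep_t\int\big(|F_i-L_t\varphi|-C\delta\varphi\big)^+ .$$
The constant $C$ is nonrandom and does not depend on $N$.
\end{lem}

Put $e_t=e_t^0+\ep_t\min(1,\Delta_t/w)^q$, so that $\sum_te_t<\infty$ a.s.

\medskip
{\it Step 4: matching in one block.}
Condition on $\cH_t$. Let $\omega$ denote the data revealed in $(t,t']$, and $P_t$ the conditional law of $(\omega,\beta)$. Consider the finite measures
$$\nu_{\rm in}=F_t(x)dx\otimes\mathrm{Br}(db)\otimes\varphi(\eta)d\eta,\qquad \nu_{\rm out}=P_t(d\omega,d\beta)\,F_{t'}(\omega;x')dx',$$
where $\mathrm{Br}$ is the law of the Brownian bridge on $[0,1]$. Write $z(u)=ux+b(u)$. We construct a measure $\Theta$ whose marginals are dominated by $\nu_{\rm in}$ and $\nu_{\rm out}$, whose mass is at least $L_t-Ce_t$, and which is carried by
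\begin{equation}\label{good}
x+\eta=\Xi_t+x',\qquad \|z-\beta\|_\infty\le C\delta,\qquad \Delta_t\le w .
\end{equation}

Let $\pi$ be the joint law of a Brownian path on $[0,1]$ and its value $\Sigma$ at time $2$. The images of $\nu_{\rm in}$ under $(z,x+\eta)$ and of $\nu_{\rm out}$ under $(\beta,\Xi_t+x')$ have the $\pi$-densities
$$g_1=\frac{F_t(z(1))}{\varphi(z(1))},\qquad g_2=\frac{\ep_t[F_{t'}(y-a)\,|\,\beta]}{\varphi(y)}\Big|_{y=\Sigma-\beta(1)},$$
where $a=\Xi_t-\beta(1)$. We have $|a|/\delta\le\Delta_t/w$. Also $\|\varphi(\cdot-a)/\varphi-1\|_{L^q(\varphi)}\le C|a|$ for $|a|\le1$, and hence, for all $a$,
$$\int\big(|\varphi(\cdot-a)-\varphi|-\delta\varphi\big)^+\le C\min(1,|a|/\delta)^q .$$
With Jensen's inequality this gives $\int(|g_k-L_t|-C'\delta)^+d\pi\le Ce_t$ for $k=1,2$ and a constant $C'$. Clip both densities to $[L_t-C'\delta,L_t+C'\delta]$. This changes them by at most $Ce_t$ in $L^1(\pi)$. By the first term of $e_t^0$, the $\Sigma$-marginals of the clipped measures differ by at most $Ce_t$ in total variation.

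Fix $\Sigma$. Each clipped measure, conditioned on $\Sigma$, is a probability $\nu$ with density $1+O(\delta)$ with respect to the Gaussian measure $\pi_\Sigma=\pi(\cdot|\Sigma)$. The Cameron--Martin unit ball of $\pi_\Sigma$ lies in the unit ball of $\|\cdot\|_\infty$. The isoperimetric inequality of Borell (1975) therefore gives $\pi_\Sigma(A^r)\ge\Phi(\Phi^{-1}(\pi_\Sigma(A))+r)$, where $A^r$ is the closed $r$-neighborhood of $A$ and $\Phi$ is the normal distribution function. For $r\le1$ the right side is at least $\pi_\Sigma(A)+cr\min\{\pi_\Sigma(A),\pi_\Sigma(A^c)\}$. Consequently, for all closed $A$,
$$\nu(A)\le\pi_\Sigma(A)+O(\delta)\min\{\pi_\Sigma(A),\pi_\Sigma(A^c)\}\le\pi_\Sigma(A^{C\delta}).$$
By Strassen (1965), these inequalities imply that $\nu$ and $\pi_\Sigma$ can be coupled at distance at most $C\delta$.

Compose the two couplings and integrate against the minimum of the two $\Sigma$-marginals. Remove mass at most $Ce_t$ so that the marginals are dominated by $g_1\pi$ and $g_2\pi$. Attach $\omega$ by its conditional law under $\nu_{\rm out}$, and discard $\{\Delta_t>w\}$. The result is $\Theta$.

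\medskip
{\it Step 5: generating the process from $B$.}
Multiply $F_i$, $L_i$, $e_t$ and $\Theta$ in each range by the product of the terminal values of $L$ in the earlier ranges. Since $\sum_N\vartheta<\infty$, the concatenated $L_i$ converge a.s.\ to a positive finite limit, and still $\sum_te_t<\infty$.

Fix $\varepsilon>0$ and a large starting time $N_0$. Divide these objects by $(1+\varepsilon)L_{N_0}$. Set $F_{t'}$ and all later functions to zero, and restrict $\Theta$ accordingly, as soon as $\int F_{t'}>1$ or the sum of the losses $Ce_s$ over $N_0\le s\le t$ exceeds $\varepsilon$. Now all masses are at most $1$. For large $N_0$ we have $\ep\int F_t\ge1-2\varepsilon$ for all $t\ge N_0$.

Take a Brownian motion $B$ and independent auxiliary randomness. We generate the data block by block, along with a particle which is either dead or at a position $x$. We maintain the property that, given $\cH_t$, the living particle has a subprobability density $\hat F_t\le F_t$. At time $N_0$ it is alive with probability $1/(1+\varepsilon)$. At the start of each range, a living particle is placed at $x=(B(N+W^2)-B(N))/W$. This preserves the property and the value of $\int(F_t-\hat F_t)$.

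For the block $(t,t']$, let $b$ be the rescaled bridge of $B$ on this block, and let $\eta$ be the increment of $B/W$ over the next block. In the last block of a range, let $\eta$ be an independent standard normal vector instead. The pair $(b,\eta)$ is independent of everything used so far. Write $\Theta=\nu_{\rm in}\otimes\mathcal K$ with a sub-Markov kernel $\mathcal K$. If the particle is alive, apply $\mathcal K$ to $(x,b,\eta)$ to obtain $\omega$ and the new position $x'$; with the remaining probability the particle dies. On survival, the conditional law of $(\omega,x')$ given $\cH_t$ has the form $P_t(d\omega)\hat F_{t'}(\omega;x')dx'$ with $\hat F_{t'}\le F_{t'}$. If the particle dies or was already dead, draw $\omega$ from the normalization of $(1-\int\hat F_{t'})P_t(d\omega)$.

The two cases add up to $P_t(d\omega)$. So the generated process has the correct law, and $\hat F_{t'}$ is the conditional density of the living particle given $\cH_{t'}$. Moreover,
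$$\ep_t\int(F_{t'}-\hat F_{t'})\le\int(F_t-\hat F_t)+Ce_t,$$
and the left side vanishes once the total loss exceeds $\varepsilon$. Thus the particle survives any given period with probability at least $1-3\varepsilon$.

Count $B$ and $S$ from the start of the range. On survival, (\ref{good}) shows inductively that $x=(B(t')-S_t)/W$. Hence $B(t')-S_{t'}=W(z(1)-\Xi_t)=O(w)$ at the end of each block. Inside the block,
$$B(t+uW^2)-S_t=Wz(u)+(1-u)(B(t)-S_t).$$
By (\ref{good}) again, $|B(i)-S_i|\le Cw$ throughout the range.

Finally, choose starting times $N_1<N_2<\cdots$ for $\varepsilon=2^{-1},2^{-2},\dots$, and run the $k$-th construction from $N_k$ to $N_{k+1}$. Before $N_1$ generate the data independently of $B$. By the Borel--Cantelli lemma only finitely many constructions fail. Summing the errors $Cc_Nw_N$ over ranges gives $S_i-B(i)=o(w_i)$. Let $\mathscr G_t$ be generated by $B$ up to time $t$ and all the auxiliary randomness. Then $\cH_i\subset\mathscr G_{i+2W^2}$, and $W^2=o(\ell_i)$. $\Box$

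\bigskip
{\it Proof of Lemma \ref{filter}.}
Let $\cS$ be the space of smooth functions for which all the Hilbert norms
$$\|f\|_k^2=\sum_{|\nu|\le k}\int|\partial^\nu f|^2e^{(1-1/k)|x|^2}dx,\qquad k\ge2,$$
are finite. By Sobolev's inequality, the seminorms $\sup|\partial^\nu f|e^{c|x|^2}$, $c<1/2$, give the same topology. We call an operator $O(a)$ if for each $k$ it satisfies $\|Tf\|_k\le Ca\|f\|_{k'}$, with nonrandom $C,k'$ independent of $N$ and $i$. Derivatives, and translations by at most $1$, are $O(1)$. Let $\cS_j$ consist of the $f\in\cS$ that annihilate all polynomials of degree less than $j$.

Let $\Pi_kf$ be $\int f\,dx_k$ times the standard normal density in $x_k$, and put
$$(Jf)_k=\int_{-\infty}^{x_k}\Pi_1\cdots\Pi_{k-1}(1-\Pi_k)f\,dx_k .$$
The integrand has zero integral in $x_k$, so $J=O(1)$. We have $\operatorname{div}Jf=f$ on $\cS_1$, and integration by parts gives $J\cS_{j+1}\subset\cS_j^d$.

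Let $\He_\nu$ be the Hermite polynomials. Put $\phi_0=\varphi$. For $|\nu|=1,2$ choose smooth compactly supported $\phi_\nu$ with $\int\He_{\nu'}\phi_\nu=1\{\nu=\nu'\}$ for all $|\nu'|\le2$. Then $\phi_\nu\in\cS_{|\nu|}$. The projection $\Pi f=\sum_{|\nu|\le2}\phi_\nu\int\He_\nu f$ satisfies $(1-\Pi)\cS\subset\cS_3$.

Fix an integer $K\ge8$ with $K\epsilon'\ge12$, and put $\theta=\lambda/W^2$. At time $i$, with $\xi=\xi_{i+1}$, define
$$Pf=\ep_if(\cdot-\xi/W),\qquad \Gamma=\sum_{k\le K}\frac1{k!}\Big(\frac{\nabla^2}{2W^2}\Big)^k,\qquad
\mathcal Ef=f+W\ep_i\big[\xi\cdot(Jf)(\cdot-\xi/W)\big].$$
Taylor's formula and (\ref{bdd}) give $P=O(1)$, $P-\Gamma=O(\theta\delta)$, and $\mathcal E=O(\lambda)$ on $\cS_1$. Testing against polynomials shows that $(P-\Gamma)\cS\subset\cS_3$, and that $P$ and $\mathcal E$ preserve each $\cS_j$, $j\ge1$.

\medskip
{\it The recursion.} We construct signed functions
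$$f_i=L\varphi+\delta\sum_{|\nu|=1,2}a_\nu\phi_\nu+r,\qquad r=r^1+\dots+r^K,\quad r^j\in\cS_3,$$
starting from $L=1$, $a=0$, $r^j=0$ at $i=N$. For $l=1,2$ put $a^{(l)}=(a_\nu)_{|\nu|=l}$ and $z_l=1-|a^{(l)}|^2$. Define
$$s_2=\frac\lambda W,\qquad s_1=\frac{\lambda^2}{Wz_2},\qquad u^{(l)}=\frac{\Lambda_ls_l^2}{z_l}\,a^{(l)},\qquad u=\sum_{|\nu|=1,2}u_\nu\phi_\nu ,$$
where the constants $\Lambda_2,\Lambda_1\ge1$ will be chosen in this order. Put $R^0=(P-\Gamma)(f_i-r)-\delta Pu$, and for $1\le j\le K$,
$$Q^j=WJR^{j-1},\qquad R^j=(P-\Gamma)r^j-\theta Pr^j+\mathcal ER^{j-1}.$$
All $R^j$ lie in $\cS_1$. With $Q=\sum_jQ^j$ and $g_\nu=\delta^{-1}\int\He_\nu Q$, the update from $i$ to $i+1$ is
$$L\mapsto L+\delta\,\xi\cdot g_0,\qquad a_\nu\mapsto a_\nu-u_\nu+\xi\cdot g_\nu,\qquad r^j\mapsto(1-\theta)r^j+\xi\cdot(1-\Pi)Q^j .$$
Thus $f_{i+1}=f_i-\delta u-\theta r+\xi\cdot Q$. Since $\ep_i[\xi\cdot Q^j(\cdot-\xi/W)]=\mathcal ER^{j-1}-R^{j-1}$, the sum over $j$ telescopes:
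\begin{equation}\label{tele}
\ep_if_{i+1}(\cdot-\xi/W)-\Gamma f_i=R^K .
\end{equation}
Stop the recursion at the first time $\tau$ at which $\min(z_1,z_2)<\lambda^{1/4}$, or $|L-1|>1/2$, or $|\sum_{j\ge2}\int\He_\nu Q^j|>\delta s_2$ for some $|\nu|=2$.

\medskip
{\it Size of the terms.} As long as $z_1,z_2\ge\lambda^{1/4}/2$ and $L\in[1/3,2]$, we have for large $N$
$$|u^{(l)}|\le\min(\theta,s_l),\qquad W|u^{(1)}|\le s_1,\qquad W|u^{(2)}|\le\Lambda_2s_1.$$
In particular $R^0=O(\theta\delta)$ and $Q^1=O(\delta s_2)$ in every norm. Modulo $\cS_3$ we have $R^j=-\delta\mathcal E^jPu$, and the part of $u$ with $|\nu|=2$ lies in $\cS_2$. Hence, for $i<\tau$,
\begin{equation}\label{noise}
|g^{(2)}|\le Cs_2,\qquad |g^{(1)}|\le CW(|u^{(1)}|+|u^{(2)}|)\le 2C\Lambda_2s_1,\qquad |g_0|\le CW|u^{(1)}|,
\end{equation}
with $C$ independent of $\Lambda_1,\Lambda_2$. One step therefore changes $a$ and $L$ by $O(\lambda)$. So $z_l\ge\lambda^{1/4}/2$ and $L\in[1/3,2]$ hold up to and including time $\tau$.

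We use the Burkholder--Rosenthal inequality for Hilbert-valued martingales (Pinelis, 1994): $\ep\|M\|^k\le C_k(\ep\langle M\rangle^{k/2}+\sum_i\ep\|M_i-M_{i-1}\|^k)$ for $k\ge2$. Since $|\xi_i|\le w\le\theta^{-1/2}$, it bounds the $L^k$ norm of $\sum_{l<i}(1-\theta)^{i-l-1}\xi_{l+1}\cdot D_l$ by $C\theta^{-1/2}\sup_l\|D_l\|_{L^k}$, for any adapted $D_l$. Induction on $j$ now gives, on $\{i\le\tau\}$, in every norm of $\cS$ and every $L^k(\pr)$,
\begin{equation}\label{hier}
Q^j=O(\delta s_2\lambda^{(j-1)/2}),\qquad r^j=O(\delta\lambda^{j/2}),\qquad R^j=O(\theta\delta\lambda^{j/2}).
\end{equation}
By Markov's inequality, the third stopping rule applies with probability $O(1/N)$.

\medskip
{\it Confinement of $a$.} The function $(1-|a|^2)^{-K}=z^{-K}$ has gradient $2Kz^{-K-1}a$ and Hessian $O(z^{-K-2})$. Along one step $z_l$ changes by a factor $1+o(1)$. By (\ref{noise}), for $i<\tau$,
$$\ep_iz_l(i+1)^{-K}-z_l^{-K}\le s_l^2z_l^{-K-2}\big(C_l-2K\Lambda_l|a^{(l)}|^2\big)\le s_l^2(C-z_l^{-K}).$$
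Here $C_2$ does not depend on $\Lambda_1,\Lambda_2$, and $C_1$ does not depend on $\Lambda_1$. The last inequality holds with $\Lambda_l=C_l+1$, as one sees by treating $|a^{(l)}|^2\ge1/2$ and $|a^{(l)}|^2<1/2$ separately.

Since $s_2$ is nonrandom, iteration gives $\ep[z_2(i)^{-K};i\le\tau]\le C$. For $l=1$ the right side is at most $\lambda^4W^{-2}(Cz_2^{-2}-z_1^{-K})$, so also $\ep[z_1(i)^{-K};i\le\tau]\le C$. The first stopping rule thus applies with probability at most $CN\lambda^{K/4}\le C/N$. For the stopped martingale $L$, (\ref{noise}) gives
$$\ep(L_{2N}-1)^2\le C\delta^2\lambda^8W^{-2}\sum_i\ep[z_2^{-4}z_1^{-2};i<\tau]\le C\vartheta .$$
This controls the second rule. Altogether $\pr(\tau\le2N)\le C\vartheta$.

\medskip
{\it Conclusion.} Put $F_i=L_if_i^+/\int f_i^+$ for $i<\tau$, and $F_i=L_\tau\varphi$ for $i\ge\tau$. For every $k\ge1$ we have $\int(|r|-\delta\varphi)^+\le\delta^{-k}\int|r|^k\varphi^{1-k}\le C(\|r\|_{k'}/\delta)^k$ with a suitable $k'$. By (\ref{hier}),
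\begin{equation}\label{excess}
\ep\Big[\int(|r_i|-\delta\varphi)^+;\,i\le\tau\Big]\le CN^{-3}.
\end{equation}
Since $|\phi_\nu|\le C\varphi$ and $\delta\to0$, we have $f_i^-\le(|r_i|-\delta\varphi)^+$. So $\ep[\|F_i-f_i\|_{L^1};i<\tau]\le CN^{-3}$. Also $|g_0|\le C\lambda/W$, so $L_{t'}-L_t=O(\delta\lambda)$ in every $L^k$, and $\pr(|L_{t'}-L_t|>\delta)\le CN^{-3}$. On $\{t<\tau\}$ the second term of $e_t^0$ therefore has expectation at most $CN^{-3}+C\pr(t<\tau\le t')$.

Let $\varphi_W$ be the $N(0,W^{-2}I)$ density. Taylor's formula for the heat semigroup gives $\|\varphi_W*f-\Gamma f\|_{L^1}\le CW^{-2K-2}\|f\|_{2K+2}$. By (\ref{tele}), (\ref{hier}) and (\ref{excess}), the functions $\bar f_i=f_i1\{i<\tau\}$ satisfy
$$\ep\big\|\ep_i\bar f_{i+1}(\cdot-\xi_{i+1}/W)-\varphi_W*\bar f_i\big\|_{L^1}\le CN^{-3}+C\pr(\tau=i+1).$$
Translations and convolutions are commuting contractions of $L^1$, so these errors add over the $W^2$ steps of a block. Summing over the range gives $\ep\sum_te_t^01\{t<\tau\}\le C\vartheta$. Since $\sum_N\vartheta<\infty$, a.s.\ $\tau>2N$ in all but finitely many ranges, and the lemma follows. $\Box$

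\subsection{The obstruction}

\begin{thm}\label{lower}
Let $d=1$. Suppose that, a.s., $\sup_i\ep_{i-1}\xi_i^6<\infty$, and $\ep_{i-1}\xi_i^3$ is eventually of one sign and bounded away from zero. If $\sum_nw_n^{-6}\ell_n^{-2}=\infty$, then $\pr(S_i-B(i)=O(w_i))=0$ for every $B$ with look-ahead $O(\ell_i)$.
\end{thm}

{\it Proof.} Suppose not. After a change of sign if necessary, there is a large $A$ such that, with positive probability, $S_i-B(i)=O(w_i)$ and eventually
\begin{equation}\label{skew}
\ep_{i-1}\xi_i^6\le A,\qquad \ep_{i-1}\xi_i^3\ge1/A .
\end{equation}
Whenever (\ref{skew}) fails, replace $\xi_i$ by an independent standardized variable satisfying it, which we add to $\cH_i$ and to $\mathscr G_0$. On the above event only finitely many terms change. So we may assume that (\ref{skew}) always holds.

Let $I(i)$ be the indicator that $|S_l-B(l)|\le Aw_l$ and $T_l\le l+A\ell_l$ for all $l\le i$. After enlarging $A$, we have $\inf_i\ep I(i)>0$.

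Fix a large $N$. Let $W^2$ be the least power of two above $A\ell_{2N}$. Put $w=w_N$, $\delta=w/W\le1$, $n=N/W^2$ and $t_j=N+jW^2$. In the rest of this proof $\ep_j$ denotes conditioning on $\cH_{t_j}$, and $I_j=I(t_j)$. Define
$$x_j=\frac{B(t_{j+1})-S_{t_j}}W,\qquad \Xi_j=\frac{S_{t_{j+1}}-S_{t_j}}W,\qquad \eta_j=\frac{B(t_{j+1})-B(t_j)}W .$$
Then $x_j=\eta_j+O(\delta)$ on $\{I_j=1\}$, and $x_j=\Xi_j+O(\delta)$ on $\{I_{j+1}=1\}$. Burkholder's inequality gives $\ep_j\Xi_j^6\le C$. Third moments add because the conditional variances are constant, so $1/(AW)\le\ep_j\Xi_j^3\le C/W$.

For $0\le k\le3$ put
$$M_{k,j}=\ep_j[I_j\He_k(x_j)],\qquad D_{k,j}=M_{k,j+1}-M_{k,j},\qquad b_{k,j}=(\ep_jD_{k,j}^2)^{1/2},$$
and let
$$\epsilon_j=b_{0,j}+\ep_j\big[(I_j-I_{j+1})(1+|\eta_j|+|\eta_{j+1}|)^3\big],\qquad V_0=N^{-10}+\sum_{j<n}\ep\big[D_{0,j}^2+I_j-I_{j+1}\big].$$
The process $\ep[I(i)|\cH_i]$ is a supermartingale with values in $[0,1]$, so $\sum_NV_0<\infty$. Truncating the normal variables at $\log N$ gives
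\begin{equation}\label{eps}
\sum_{j<n}\ep\epsilon_j\le C\sqrt{nV_0},\qquad \sum_{j<n}\ep\epsilon_j^2\le CV_0\log^6N .
\end{equation}

We need two estimates. First, for $k=1,2,3$,
\begin{equation}\label{size}
M_{k,j}=\ep_j[I_{j+1}\He_k(\Xi_j)]+O(\delta+\epsilon_j)=\ep_j[M_{0,j+1}\He_k(\Xi_j)]+O(\delta+\epsilon_j)=O(\delta+\epsilon_j),
\end{equation}
since $\ep_j\He_k(\Xi_j)=O(1/W)$.

Second, $x_{j+1}+\Xi_j=x_j+\eta_{j+1}$. For any $\cH_{t_j}$-measurable $\zeta$, the pair $(I_j\zeta,I_jx_j)$ is $\mathscr G_{t_{j+1}}$-measurable, and hence independent of $\eta_{j+1}$. Expand both sides of
$$\ep_j[I_{j+1}\He_k(x_{j+1}+\Xi_j)]=\ep_j[I_j\He_k(x_j+\eta_{j+1})]+O(\epsilon_j)$$
by the identity $\He_k(x+y)=\sum_l\binom kly^l\He_{k-l}(x)$. For $k=1,2,3$ we obtain
\begin{equation}\label{mom}
\sum_{l=0}^k\binom kl\ep_j[\Xi_j^lD_{k-l,j}]=-1\{k=3\}M_{0,j}\ep_j\Xi_j^3+O(\epsilon_j).
\end{equation}
In particular $|\ep_jD_{1,j}|\le C\epsilon_j$ and $|\ep_jD_{2,j}|\le C(\epsilon_j+b_{1,j})$.

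For $k=1,2$ let $V_k=\sum_{j\le n-2}\ep D_{k,j}^2$. Then $V_k\le\ep M_{k,n-1}^2+2\sum_{j\le n-2}\ep|M_{k,j}\ep_jD_{k,j}|$. By (\ref{eps}) and (\ref{size}),
\begin{align*}
V_1&\le C\big(\delta^2+\delta\sqrt{nV_0}+V_0\log^6N\big),\\
V_2&\le C\big(\delta^2+\delta\sqrt{nV_0}+V_0\log^6N+\delta\sqrt{nV_1}+V_1\big).
\end{align*}
Summing the expectation of (\ref{mom}) with $k=3$, and using $\inf_i\ep I(i)>0$, gives
\begin{equation}\label{third}
n/W\le C\delta+C\sqrt{n(V_0+V_1+V_2)} .
\end{equation}

The series $\sum_NnW^{-2}w^{-6}$ diverges. So $V_0=o(nW^{-2}w^{-6})$ along a subsequence of ranges. Divergence also forces $6\alpha+2\alpha'\le1$, whence $w^4=o(n)$. Along the subsequence we obtain $V_1=o(nW^{-2}w^{-2})$, and then $V_2=o(nW^{-2})$. The right side of (\ref{third}) is now $o(n/W)$, a contradiction. $\Box$

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

We often use the following consequence of stopping, Doob's inequality and the Borel--Cantelli lemma. If the conditional variances of a martingale add up to $\tO(N^{2a})$ on the range $(N,2N]$, then its oscillation there is $\tO(N^a)$.

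\medskip
{\it Reduction to a martingale.}
Put $\widetilde U_{n,k}=U_{n,k}/m_k$. Let $\varepsilon_n$ be independent auxiliary variables, equal to $0$ or $2$ with probability $1/2$ each. The martingale differences
$$\zeta_{n,k}=\frac{X_{n,k}\widetilde U_{n,k}}{Y_{n-1,k}}-\frac{\varepsilon_n}{|Y_{n-1}|},\qquad k=1,\dots,d,$$
are conditionally uncorrelated, with conditional variances $\sigma_k^2/(Y_{n-1,k}|Y_{n-1}|)=O(n^{-1-\rho})$. Since $0\le x-\log(1+x)\le x^2$ for $x\ge0$,
\begin{equation}\label{logpsi}
m_k^{-1}\log(\psi_{\infty,k}/\psi_{n,k})=\sum_{l>n}(\zeta_{l,k}-\zeta_{l,d})+\tO(n^{-\rho})=\tO(n^{-\rho/2}).
\end{equation}
Also $Y_n=y(t_n;\psi_n)$, where $t_n=\sum_kY_{n,k}/m_k=n+\tO(\sqrt n)$. Implicit differentiation shows that $\log y_k$ and $\log v_k$ have bounded first and second derivatives in $(\log t,\log\psi)$. We refer to this as smoothness.

Divide the draws into groups $(n_{i-1},n_i]$ of sizes $h_i$, where $n_0=0$, $h_1=1$ and $h_i=\lceil N^{1/\rho-1}\rceil$ for $i\in(N,2N]$. Then $n_i\approx i^{1/\rho}$. In group $i$ put $\bar Y=Y_{n_{i-1}}$ and $p_{i,k}=\bar Y_k/|\bar Y|$. Using auxiliary randomness, couple $X_n$ maximally, given the past, with a draw $\bar X_n$ of law $p_i$. Let $\cH_i$ contain all variables up to stage $n_i$, and define
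$$\xi_{i,k}=\frac1{\sigma_k\sqrt{h_ip_{i,k}}}\sum_{n_{i-1}<n\le n_i}(\bar X_{n,k}\widetilde U_{n,k}-p_{i,k}\varepsilon_n),\qquad \bar V_{i,k}=\frac{\sigma_k\sqrt{h_i}}{\sqrt{\bar Y_k|\bar Y|}}=O(1/i).$$
The summands are i.i.d.\ given $\cH_{i-1}$, and $\xi_i$ has identity conditional covariance.

Let $\kappa_i=\sum_k\log(Y_{n_i,k}/Y_{n_{i-1},k})$. These numbers add up to $O(1)$ over a range. Replacing $(X_n,Y_{n-1})$ by $(\bar X_n,\bar Y)$ changes $\zeta_{n,k}$ by a martingale difference of conditional variance $O(\kappa_in^{-1-\rho})$. Over the groups of a range these variances add up to $O(N^{-2})$. So, up to an error $\tO(1/N)$ per range, the sum of $\zeta_{n,k}$ over group $i$ may be replaced by $\bar V_{i,k}\xi_{i,k}$.

Next put $V_{i,k}=\sqrt{h_i}\,v_k(n_i;\psi_\infty)$ and $V'_{i,k}=\sqrt{h_i}\,v_k(n_i;\psi_{n_{N/2}})$ for $i\in(N,2N]$. By smoothness, $\bar V-V'$ is $\tO(N^{-3/2})$, and it is predictable. The difference $V'-V$ has supremum and total variation $\tO(N^{-3/2})$ on the range, while $S_i=\tO(\sqrt i)$. Use the martingale bound for the first difference and summation by parts for the second. This gives
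\begin{equation}\label{rep}
\frac{\psi_{\infty,k}-\psi_{n_i,k}}{m_k\psi_{\infty,k}}=\sum_{l>i}(V_{l,k}\xi_{l,k}-V_{l,d}\xi_{l,d})+\tO(1/i).
\end{equation}
Within group $i$, $\psi_n$ oscillates by $O(\kappa_i)$, and
\begin{equation}\label{osc}
\kappa_i\le\sum_km_k\sum_{n_{i-1}<n\le n_i}\Big(\zeta_{n,k}+\frac{\varepsilon_n}{|Y_{n-1}|}\Big)=O(|\xi_i|/i)+\tO(1/i).
\end{equation}

Let $n(\cdot)$ interpolate $(n_i)$ linearly. The formula $B(n(s))=\int_0^s\sqrt{n'}\,dB^\circ$ gives a one-to-one correspondence between Brownian motions $B$ and $B^\circ$. Look-ahead $O(n^{1-\rho}\ell(n^\rho))$ for $B$ corresponds to look-ahead $O(\ell_i)$ for $B^\circ$ relative to $(\cH_i)$, and likewise for $o$. (When $B$ is given, we take the auxiliary variables independent of everything else and add them to $\mathscr G_0$.) Put $\eta_i=B^\circ(i)-B^\circ(i-1)$. On group $i$ the oscillation of $B$ is $O(\sqrt{h_i\log i})$, and over the groups of a range the variation of $v_k$ is $O(N^{-1}h_i^{-1/2})$. Integration by parts on each group gives
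\begin{equation}\label{gauss}
G_k(t)=\sum_{l>i}V_{l,k}\eta_{l,k}+\tO(1/i)\qquad\text{uniformly in }t\in[n_{i-1},n_i].
\end{equation}

\medskip
{\it Conditions (D) and (S).}
Put $U=1+\max_k\widetilde U_{1,k}$. By (\ref{growth}), $\inf_ih_ip_{i,k}>0$ a.s. Split $\xi_{i,k}$ into the centered contribution of the reinforcements $\widetilde U_{n,k}>x$ and the rest. The first part has conditional variance at most $\ep[U^2;U>x]$. By Rosenthal's inequality the second has conditional $q$-th moment $O(\ep\min(U,x)^q)$. As $\chi_q(a+b)\le C(|a|^2+|b|^q)$, condition (D) follows.

For $i,j$ in one range, couple $\mu_i$ and $\mu_j$ by using the same $\widetilde U$ and $\varepsilon$ and maximally coupled draws. The $k$-th coordinates then have covariance $\min(p_{i,k},p_{j,k})/\sqrt{p_{i,k}p_{j,k}}$. Hence $\mathcal W_2^2(\mu_i,\mu_j)\le\sum_k|\log(p_{i,k}/p_{j,k})|$. Smoothness and (\ref{logpsi}) give (S).

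\medskip
{\it Proof of Theorem \ref{th2}.}
Assume (i). By regular variation, $\sum_n\pr(U>w_n)<\infty$. Theorem \ref{upper} gives $B^\circ$ with $S_i-B^\circ(i)=o(w_i)$, and in particular $\xi_i=o(w_i)$. On each range $V_{l,k}$ has supremum and variation $O(1/N)$. Summation by parts in (\ref{rep}) and (\ref{gauss}), together with (\ref{osc}), gives (ii). Clearly (ii) implies (iii).

Assume (iii), and work on the event where its error bound holds. Let $m_k=m_1$. A draw of color $k$ at stage $n$ changes some coordinate of $\log\psi_n$ by $\pm\log(1+U_{n,k}/Y_{n-1,k})$, whereas the $G_j$ change by $\tO(n^{-\rho})$. Thus $X_{n,k}U_{n,k}=O(w(n^\rho))$. By (\ref{growth}), the $j$-th reinforcement received by color $k$ is $O(w_j)$. These reinforcements are i.i.d., so the Borel--Cantelli lemma and regular variation give $\sum_j\pr(U_{1,k}>w_j)<\infty$. The first part of the series (\ref{test}) therefore converges.

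Suppose that the second part diverges. Then $\alpha\le1/10$, so $\ep U^6<\infty$. Letting $x\to\infty$ in (D) with $q=6$ gives $\sup_i\ep_{i-1}|\xi_i|^6<\infty$ a.s. Write
$$(V_{i,1},0,\dots,0,-V_{i,d})=A_i\,\mathbf e_i,\qquad |\mathbf e_i|=1,\quad A_i\approx1/i .$$
Define $\mathbf e_i'$ and $(\bar A_i,\bar{\mathbf e}_i)$ in the same way from $V'$ and $\bar V$, and put $\xi_i^*=\mathbf e_i'\cdot\xi_i$. (Any fixed unit vector will do for the first two indices.) By (\ref{rep}) and (\ref{gauss}), $\sum_{l>i}A_l\mathbf e_l\cdot(\xi_l-\eta_l)=O(w_i/i)$. On a range, $1/A_l$ has variation $O(N)$, and $\mathbf e_l'-\mathbf e_l$ has supremum and variation $\tO(N^{-1/2})$. Two summations by parts give
$$\sum_{l\le i}(\xi_l^*-\mathbf e_l'\cdot\eta_l)=O(w_i).$$
Let $T^\circ_i$ be the stopping times for $B^\circ$. On the event $\{T^\circ_{N/2}\le N\}$, the vectors $\mathbf e_l'$, $l\in(N,2N]$, are known in the Brownian filtration at time $N$. Off this event, replace them by a fixed unit vector in the Gaussian sum. This affects finitely many ranges a.s. Integrating the resulting predictable unit vectors against $B^\circ$ gives a scalar Brownian motion $B^*$ with look-ahead $O(\ell_i)$, and $\sum_{l\le i}\xi_l^*-B^*(i)=O(w_i)$ with positive probability.

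On the other hand, $\mathbf e_i'-\bar{\mathbf e}_i\to0$, and the variables $\varepsilon_n$ cancel in $\bar{\mathbf e}_i\cdot\xi_i$. Hence
$$\ep_{i-1}(\xi_i^*)^3=\frac{h_i}{\bar A_i^3\,|\bar Y|\,\bar Y_1^2}\Big(\ep\widetilde U_{1,1}^3-\frac{\bar Y_1^2}{\bar Y_d^2}\,\ep\widetilde U_{1,d}^3\Big)+o(1).$$
The first factor is $\approx1$. If $m_1<m_d$, the bracket tends to $\ep\widetilde U_{1,1}^3>0$. If $m_1=m_d$, it tends to $\ep\widetilde U_{1,1}^3-\psi_{\infty,1}^2\ep\widetilde U_{1,d}^3$. Colors $1$ and $d$, observed when one of them is drawn, form a two-color RRU, so $\psi_{\infty,1}$ has no atoms by Corollary 2.3 of Zhang (2014). The limit is thus a.s.\ nonzero in both cases. This contradicts Theorem \ref{lower}, and (i) follows. $\Box$

\medskip
{\it Proof of Theorem \ref{th1}.}
Here $n_i=i$, $A_i=\sqrt H/(m_1i)$ and $Z_n=\psi_{n,1}/(1+\psi_{n,1})$. By (\ref{rep}), Taylor's formula and the bound on $\mathbf e'-\mathbf e$,
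$$Z_\infty-Z_n=\widetilde\sigma\sum_{l>n}\frac{\xi_l^*}l+\tO(1/n).$$
For a scalar Brownian motion, $\int_n^\infty y^{-1}dB(y)=\sum_{l>n}(B(l)-B(l-1))/l+\tO(1/n)$. Summation by parts shows that $\mathcal R_n=O(w_n/n)$ is equivalent to $\sum_{l\le n}\xi_l^*-B(n)=O(w_n)$, and likewise for $o$.

The vector $\mathbf e_l'$ is constant on each range, so $\xi^*$ inherits (D) and (S). Theorem \ref{upper} shows that (i) implies (ii), which implies (iii). Under (iii), the argument on jumps in the preceding proof shows that the first part of (\ref{test}) converges. The third-moment computation there and Theorem \ref{lower} show that the second part converges. $\Box$

\end{document}
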